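\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\sB}{{\mathsf B}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Sym}{Sym}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\title{Stability and locally exact differentials of every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

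\begin{document}

\begin{abstract}
Let $X$ be a smooth polarized variety of dimension $n$ in characteristic $p$, with $\Omega^1_X$ of positive slope. We prove that the bundles $B^i_X$ of locally exact $i$-forms, $1\le i\le n$, are all stable if $\Omega^1_X$ is strongly semi-stable, or if it is semi-stable and $p\ge\binom n2+2$. This follows from a numerical criterion whose constant is optimal for all $n\ge2$, $i$ and $p$. In every characteristic we give an example showing that semi-stability of $\Omega^1_X$ alone is not enough.

\smallskip
\noindent\textsc{R\'esum\'e.}
Sur une vari\'et\'e projective lisse en caract\'eristique $p$ dont le fibr\'e cotangent est fortement semi-stable de pente strictement positive, les fibr\'es des formes localement exactes sont stables en tout degr\'e. La semi-stabilit\'e seule ne suffit pas.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective variety of dimension $n$ over an algebraically closed field $k$ of characteristic $p>0$, and let $F$ be its absolute Frobenius. Fix an ample divisor $H$. Degrees, slopes $\mu$ and stability are taken with respect to $H$. A sheaf is strongly semi-stable if all its Frobenius pull-backs are semi-stable. For $1\le i\le n$ the locally exact $i$-forms make up a vector bundle
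$$B^i_X=d(F_*\Omega^{i-1}_X)\subset F_*\Omega^i_X$$
of rank $\binom{n-1}{i-1}(p^n-1)$.

On a curve of genus at least two, $B^1_X$ is semi-stable by Raynaud \cite{Ray} and stable by Joshi \cite{Jos}. In higher dimension, assume $\mu(\Omega^1_X)>0$. On a surface with $\Omega^1_X$ semi-stable, Kitadai and Sumihiro \cite{KS} proved that $B^1_X$ and $B^2_X$ are semi-stable, and Sun \cite{Sun2} proved that they are stable. In any dimension, $B^1_X$ is stable by Sun \cite{Sun2} and $B^n_X$ by Li and Yu \cite{LY}, provided that all the truncated symmetric powers of $\Omega^1_X$ are semi-stable. This proviso holds when $\Omega^1_X$ is strongly semi-stable. We know of no earlier stability result for $1<i<n$. Our first result covers all degrees.

\begin{theorem}\label{main}
Assume $\mu(\Omega^1_X)>0$.
\begin{enumerate}
\item If $\Omega^1_X$ is strongly semi-stable, then $B^i_X$ is stable for all $1\le i\le n$.
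\item The same is true if $\Omega^1_X$ is semi-stable and $p\ge\binom n2+2$.
\item If $\Omega^1_X$ is semi-stable and $p\ge n$, then $B^1_X$ and $B^n_X$ are stable.
\end{enumerate}
\end{theorem}

We will deduce this from two criteria in which no semi-stability is assumed. By Langer \cite[Theorem 2.7]{Lan}, for large $\tau$ the Harder--Narasimhan quotients of $F^{\tau*}\Omega^1_X$ are strongly semi-stable. Divide their slopes by $p^\tau$ and repeat each according to its rank. This gives numbers
$$\lambda_1\ge\dots\ge\lambda_n,\qquad \lambda_1+\dots+\lambda_n=\deg K_X .$$
Put $\theta_n=(p^{n-1}-1)/(p^n-1)$ and $e=|2i-n-1|$. Define $\nu(1,1)=0$ and, for $n\ge2$,
$$\nu(n,i)=(n-1)\,\frac{p^n-1}{p^n-p}\quad(i=1,n),\qquad
\nu(n,i)=(n-1)\,\frac{1+\frac{e+1}{n-2}\,\theta_{n-1}}{1+\frac{e}{n-1}\,\theta_n}\quad(1<i<n).$$
We will see in Lemma~\ref{numbers} that $n-1\le\nu(n,i)<n-1+2/p$.

\begin{theorem}\label{sharp}
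If $\nu(n,i)\,\lambda_1<\deg K_X$, then $B^i_X$ is stable. For all $n\ge2$, $i$ and $p$ the constant is optimal: there is a polarized product of $n$ curves with $\nu(n,i)\,\lambda_1=\deg K_X>0$ on which $B^i_X$ is not stable.
\end{theorem}

In the two extreme degrees we can use all the $\lambda_j$.

\begin{theorem}\label{extreme}
Assume that $\deg K_X>0$ and that
$$\frac{\lambda_1+\dots+\lambda_r}{1-p^{-r}}<\frac{\deg K_X}{1-p^{-n}}\qquad(1\le r<n).$$
Then $B^1_X$ and $B^n_X$ are stable. On a product of curves of genus at least two these inequalities are also necessary.
\end{theorem}

The results on curves and surfaces suggest that Theorem~\ref{main} might hold for semi-stable $\Omega^1_X$ with no condition on $p$. This is false.

\begin{theorem}\label{counter}
Over every $k$ there is a polarized smooth projective variety $X$ such that $\Omega^1_X$ is semi-stable of positive slope and some $B^i_X$ is not semi-stable.
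\end{theorem}

As in \cite{KS,Sun2,LY}, we start from the canonical filtration of \cite{JRXY,Sun1}. We then degenerate a subsheaf of $B^i_X$ to a multigraded module. The new ingredient is a correlation inequality for the dimensions of its graded pieces (Proposition~\ref{key}).

\section{The proofs}

We often use the theorem of Ramanan and Ramanathan that tensor products of strongly semi-stable sheaves are strongly semi-stable (see \cite[Theorem 6.1]{Lan}). We write $q=p-1$. We begin with the reduction of Theorem~\ref{main} to the two criteria.

\begin{proof}[Theorems~\ref{sharp} and \ref{extreme} $\Longrightarrow$ Theorem~\ref{main}]
In case (1) we have $\deg K_X=n\lambda_1>0$ and $\nu(n,i)<n$, so Theorem~\ref{sharp} applies.

Now let $\Omega^1_X$ be semi-stable. The argument of \cite[Corollary 6.2]{Lan} gives $\lambda_j-\lambda_{j+1}\le\lambda_1/p$; we recall it. Suppose $\lambda_j>\lambda_{j+1}$. The rank $j$ step of the Harder--Narasimhan filtration of $F^{\tau*}\Omega^1_X$ does not descend to $\Omega^1_X$. So it comes from some $G\subset F^{l*}\Omega^1_X$, with $l\ge1$, which descends no further. By Cartier descent, the canonical connection induces a nonzero linear map $G\to (F^{l*}\Omega^1_X/G)\otimes\Omega^1_X$. Comparing slopes after further Frobenius pull-back gives $p^l\lambda_j\le p^l\lambda_{j+1}+\lambda_1$, as required.

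Hence $\lambda_j\ge(1-\frac{j-1}p)\lambda_1$. In case (2) this gives
$$\deg K_X\ge\Big(n-\tfrac1p\tbinom n2\Big)\lambda_1\ge\Big(n-1+\tfrac2p\Big)\lambda_1>\nu(n,i)\lambda_1 .$$
In case (3) it gives $\lambda_n\ge\lambda_1/p$. For $n\ge3$ and $1\le r<n$ we get
$$\frac{\lambda_{r+1}+\dots+\lambda_n}{\lambda_1+\dots+\lambda_r}\ge\frac{n-r}{rp}>\frac{p^{-r-1}+\dots+p^{-n}}{p^{-1}+\dots+p^{-r}},$$
which is the hypothesis of Theorem~\ref{extreme}. The cases $n\le2$ of (3) are in \cite{Jos,Sun2}.
\end{proof}

We now collect what is needed for the criteria. The first lemma is well known; for curves it is in \cite{Ray}.

\begin{lemma}\label{dual}
We have $(B^i_X)^*\simeq B^{n+1-i}_X\otimes K_X^{-1}$.
\end{lemma}

\begin{proof}
The wedge product followed by the Cartier operator gives perfect pairings $F_*\Omega^j_X\otimes F_*\Omega^{n-j}_X\to K_X$. For these pairings $d$ is its own transpose up to sign.
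\end{proof}

Let $A=k[z_1,\dots,z_n]/(z_1^p,\dots,z_n^p)$ and $\sB=d\,\Omega^{i-1}_A\subset\Omega^i_A$. This is a representation of $GL_n$. We grade it by $\Z^n$, giving $z_j$ and $dz_j$ the degree $\epsilon_j$, the $j$-th basis vector. The operator $\partial_j$ which applies $\partial/\partial z_j$ to the coefficients of a form commutes with $d$, so it acts on $\sB$.

\begin{lemma}\label{degen}
For every subsheaf $E\subset B^i_X$ there is a graded subspace $M=\bigoplus M_a$ of $\sB\otimes k(X)$, of dimension $\rk E$ and stable under all $\partial_j$, such that
$$p\deg E\le\sum_a\langle\lambda,a\rangle\dim M_a .$$
Equality holds for $E=B^i_X$. Moreover $c_1(B^i_X)$ is numerically a multiple of $K_X$.
\end{lemma}

\begin{proof}
Take \'etale coordinates $t_1,\dots,t_n$ and put $z_j=1\otimes t_j-t_j\otimes1\in F^*F_*\cO_X$. Locally $F^*F_*\Omega^\bullet_X=\cO_X\otimes\Omega_A^\bullet$, and so $F^*B^i_X=\cO_X\otimes\sB$. The canonical connection in the direction $t_j$ is $\partial/\partial t_j\otimes1-1\otimes\partial_j$. The decreasing filtration by total degree is independent of the coordinates; it is the canonical filtration, shifted by $i$. Its associated graded is the bundle $\sB(\Omega^1_X)$ attached to $\Omega^1_X$ and the representation $\sB$. This proves the last assertion. Since $F^*E$ is horizontal, the subsheaf $\gr F^*E\subset\sB(\Omega^1_X)$ is stable under the $\partial_j$. Its degree is $p\deg E$.

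Pull back by $F^\tau$. Let $G_1,\dots,G_r$ be the Harder--Narasimhan quotients of $F^{\tau*}\Omega^1_X$. We discard a closed set of codimension two to make them locally free, and use frames adapted to the filtration. For $a\in\Z^n$ let $c(a)\in\Z^r$ be obtained by summing the coordinates of $a$ over each block. The lexicographic order on $\Z^r$ defines a decreasing filtration of $\sB(F^{\tau*}\Omega^1_X)$, with associated graded $\sB(\bigoplus G_l)=\bigoplus_c\sB^c$.

As a representation of $\prod GL(G_l)$, the piece $\sB^c$ is a subquotient of a sum of copies of $\bigotimes G_l^{\otimes c_l}$. The centre acts on all such subquotients by the same character. So the associated bundles all have slope $p^\tau\langle\lambda,a\rangle$, where $c(a)=c$. As $\bigotimes G_l^{\otimes c_l}$ is semi-stable, so is $\sB^c$.

Order the degrees $a$ lexicographically by $(c(a),a)$. Let $M$ be spanned by the lowest terms of the elements of the generic fibre of $F^{\tau*}\gr F^*E$. The order is invariant under translation, so $M$ is stable under the $\partial_j$. The subsheaf of $\sB^c$ induced by $F^{\tau*}\gr F^*E$ has rank $\sum_{c(a)=c}\dim M_a$. Bounding its slope by that of $\sB^c$ and summing over $c$ proves the lemma.
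\end{proof}

To describe the spaces $\sB_a$ we use sign vectors $\sigma\in\{1,0,-1\}^n$. Let $T,S,U$ be the sets of indices where $\sigma$ equals $1,0,-1$, and let $t,s,u$ be their cardinalities. Put
$$\alpha=i-1-t,\qquad\beta=n-i-u,\qquad\text{so that }s=\alpha+\beta+1.$$
Let $\Sigma=\Sigma(n,i)$ be the set of $\sigma$ with $\alpha,\beta\ge0$. We give it the weights $w(\sigma)=q^s\binom{s-1}{\alpha}$, whose sum is $\binom{n-1}{i-1}(p^n-1)$. Means and covariances on $\Sigma$ refer to these weights.

The subsets $\sigma_n=1$ and $\sigma_n=-1$ are copies of $\Sigma(n-1,i-1)$ and $\Sigma(n-1,i)$, with the same weights. Hence each $\sigma_j$ has mean
$$g(n,i)=\theta_n\,\frac{2i-n-1}{n-1}\qquad\text{(and } g(1,1)=0).$$
We call $\rho:\Sigma\to\mathbb R$ \emph{admissible} if for all $\sigma\in\Sigma$ and all $m\in S$
\begin{align}
(s-1)\rho(\sigma)&\ge\sum_{j\in S\setminus\{m\}}\rho(\sigma+\epsilon_j)\qquad\text{if }\alpha>0,\label{up}\\
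(s-1)\rho(\sigma)&\le\sum_{j\in S\setminus\{m\}}\rho(\sigma-\epsilon_j)\qquad\text{if }\beta>0.\label{down}
\end{align}

\begin{lemma}\label{slope}
We have $\mu(B^i_X)=\frac12(1+g(n,i))\deg K_X$. Suppose that all $\lambda_j$ are positive and that $0\ne E\subset B^i_X$. Then there is an admissible $\rho\ge0$, not identically zero, with
$$\mu(E)-\mu(B^i_X)\le\frac{\Cov(\rho,\langle\lambda,\sigma\rangle)}{2\,\EE\rho}.$$
If equality holds and $\rho$ is constant, then $\rk E=\rk B^i_X$.
\end{lemma}

\begin{proof}
For $a\in\{0,\dots,p\}^n$ let $\sigma(a)$ have $T=\{j:a_j=p\}$ and $U=\{j:a_j=0\}$. In degree $a$ the complex $\Omega_A^\bullet$ has the basis
$$v_I=\prod_{j\notin I}\frac{z_j^{a_j}}{a_j!}\prod_{j\in I}\frac{z_j^{a_j-1}}{(a_j-1)!}\,dz_I,\qquad T\subset I\subset T\cup S.$$
Regard $v_I$ as a monomial in an exterior algebra on $v_1,\dots,v_n$. Then $d$ is multiplication by $v=\sum_{j\in S}v_j$. The operator $\partial_j$ sends $v_I$ to the element $v_I$ of degree $a-\epsilon_j$ if there is one, and to $0$ otherwise. So $\sB_a=0$ unless $\sigma(a)\in\Sigma$. In that case, for any $m\in S$, a basis of $\sB_a$ is
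$$b_J=v\wedge v_T\wedge v_J,\qquad J\subset S\setminus\{m\},\quad |J|=\alpha .$$
Thus $w(\sigma)=\sum_{\sigma(a)=\sigma}\dim\sB_a$. Take $M$ from Lemma~\ref{degen}, and let $\rho(\sigma)$ be the average of $\dim M_a/\dim\sB_a$ over the $a$ with $\sigma(a)=\sigma$.

For $j\in S\setminus\{m\}$, let $a^{j+}$ and $a^{j-}$ be obtained from $a$ by replacing $a_j$ by $p$ and by $0$. A power of $\partial_j$ embeds $\sB_{a^{j+}}$ in $\sB_a$ as the span of the $b_J$ with $j\in J$. This span is also the kernel of $\partial_j^{a_j}:\sB_a\to\sB_{a^{j-}}$. Order the sets $J$ in any way, and let $\mathcal J$ be the set of leading indices of nonzero elements of $M_a$. Then $|\mathcal J|=\dim M_a$, and
$$\dim M_{a^{j+}}\le\#\{J\in\mathcal J:j\in J\},\qquad \dim M_{a^{j-}}\ge\#\{J\in\mathcal J:j\notin J\}.$$
Summing over $j\in S\setminus\{m\}$ gives $\sum\dim M_{a^{j+}}\le\alpha\dim M_a$ and $\sum\dim M_{a^{j-}}\ge\beta\dim M_a$. The spaces $\sB_{a^{j+}}$ and $\sB_{a^{j-}}$ have dimensions $\frac\alpha{s-1}\dim\sB_a$ and $\frac\beta{s-1}\dim\sB_a$. Averaging over $a$ now gives \eqref{up} and \eqref{down}.

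Since $\partial_j$ is injective on $\sB_a$ for $a_j\ge2$, the dimension of $M_a$ does not increase as $a_j$ runs from $1$ to $p-1$. Hence
$$\sum_a a_j\dim M_a\le\frac p2\sum_\sigma(1+\sigma_j)\,w(\sigma)\rho(\sigma).$$
Equality holds for all $j$ exactly when $\dim M_a$ depends only on $\sigma(a)$, as it does for $E=B^i_X$. With Lemma~\ref{degen} this gives both formulas. Finally, $\dim\sB_a=1$ when $s=1$. So if equality holds and $\rho$ is constant, the constant is $0$ or $1$, and it is not $0$.
\end{proof}

For $n\ge2$ we write $N=n-1$, $\nu=\nu(n,i)$ and $x=\nu-N$. Put
$$\gamma=\nu\,g(n,i),\qquad \gamma_+=N\,g(N,i-1)\ \ (i>1),\qquad\gamma_-=N\,g(N,i)\ \ (i<n).$$

\begin{lemma}\label{numbers}
Let $n\ge2$. Then $0<x<2/p$. Suppose that $2i\ge n+1$, and put $\kappa=\gamma_++x-\gamma$. Then $0\le\kappa<q/(p+1)$, and $\gamma_-=\gamma+x$ if $i<n$.
\end{lemma}

\begin{proof}
Since $\nu(n,i)=\nu(n,n+1-i)$, we may assume $2i\ge n+1$ throughout. Write $\theta=\theta_n$, so that $\theta_N<\theta<1/p$. If $i=n$, then $x=Nq/(p^n-p)$ lies in $(0,1/p]$, and $\kappa=\nu(1-\theta)-N(1-\theta_N)=0$.

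Let $i<n$. Then $N\ge2$ and $0\le e\le N-2$. With $c=N\theta_N/(N-1)$ we have $\gamma_\pm=c(e\mp1)$ and $\gamma=\nu\theta e/N$. The definition of $\nu$ says that $\gamma_-=\gamma+x$. It follows that
$$x\Big(1+\frac{\theta e}N\Big)=c(e+1)-\theta e\le\theta\,\frac{N+e}{N-1}<\frac2p .$$
It also follows that $x=c+\kappa/2$ and
$$\kappa=2(ce-\gamma)=2\Gamma\cdot\frac{Ne}{(N-1)(N+\theta e)},\qquad\text{where }\Gamma=\theta_N(N-\theta)-(N-1)\theta .$$
We have $\Gamma\ge0$, because $N-\theta\ge N-\frac12$ and
$$\frac{\theta_N}{\theta}\ge p\theta_N=1-\frac q{p^N-1}\ge1-\frac1{2N-1}=\frac{N-1}{N-\frac12}.$$
So $\kappa\ge0$ and $x>0$. In the other direction, $\Gamma\le\theta(1-\theta)<q/p^2$. If $e=0$ then $\kappa=0$. If $e>0$, then
$$\frac{(N-1)(N+\theta e)}{Ne}\ge1+\frac1{N-2}+\theta-\frac\theta N\ge1+\frac1p,$$
since $\theta/N$ and $\frac1p-\theta=\frac q{p(p^n-1)}$ are both at most $\frac1{2N}$. Hence $\kappa<\frac{2q}{p(p+1)}\le\frac q{p+1}$.
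\end{proof}

\begin{proposition}\label{key}
Let $n\ge2$ and put $\ell_m=x\sigma_m+\sum_{j\ne m}\sigma_j$. If $\rho$ is admissible, then $\Cov(\rho,\ell_m)\le0$ for $1\le m\le n$. If equality holds for all $m$, then $\rho$ is constant.
\end{proposition}

\begin{proof}
Summing over $m$, the proposition implies $\Cov(\rho,\sum_j\sigma_j)\le0$. This consequence is trivially true for $n=1$, and by induction we assume it in dimension $N$. The map $\sigma\mapsto-\sigma$ identifies $\Sigma(n,i)$ with $\Sigma(n,n+1-i)$, and $-\rho(-\sigma)$ is again admissible. So we may assume $2i\ge n+1$. By symmetry we may take $m=n$. The mean of $\ell_n$ is $\gamma$, so we must show that
$$\Phi=\sum_\Sigma w\rho\,(\ell_n-\gamma)\le0 .$$

Split $\Sigma$ into $\Sigma_+,\Sigma_0,\Sigma_-$ according to $\sigma_n$; the last set is empty if $i=n$. Put $f=\sigma_1+\dots+\sigma_N$. The restriction of $\rho$ to $\Sigma_\pm$ is admissible, and there $f$ has mean $\gamma_\pm$. So $\sum_{\Sigma_\pm}w\rho f\le\gamma_\pm\sum_{\Sigma_\pm}w\rho$ by induction. By Lemma~\ref{numbers} the contribution of $\Sigma_-$ to $\Phi$ is then at most zero, and
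\begin{equation}\label{split}
\Phi\le\sum_{\Sigma_0}w\rho\,(f-\gamma)+\kappa\sum_{\Sigma_+}w\rho .
\end{equation}

The elements of $\Sigma_0$ with given $(t,u)$ have total weight
$$\frac{N!}{t!\,u!\,\alpha!\,\beta!}\,q^{s}=qW\cdot P(t,u),\qquad W=\binom N{i-1}p^N .$$
Here $P$ is the law of two independent binomial variables $t$ and $u$, with parameters $(i-1,1/p)$ and $(n-i,1/p)$. In the rest of the estimate, $\EE$ and $\Cov$ refer to $P$. Let $r(t,u)$ be the average of $\rho(\sigma)$ over these elements. For $\alpha>0$ let $r_+(t,u)$ be the average of $\rho(\sigma+\epsilon_n)$. Put
$$\Delta_1=r(t,u)-r(t+1,u)\ \ (\alpha>0),\qquad\Delta_2=r(t,u+1)-r(t,u)\ \ (\beta>0).$$
Averaging \eqref{up} and \eqref{down} with $m=n$ gives $\Delta_1,\Delta_2\ge0$. Averaging \eqref{up} over all $m\in S\setminus\{n\}$ gives $r_+\le r+(s-2)\Delta_1$.

Put $h=\alpha/(s-1)$ if $\alpha>0$, and $h=0$ otherwise. For $\alpha>0$ we have $w(\sigma+\epsilon_n)=h\,w(\sigma)/q$. Therefore
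$$\sum_{\Sigma_+}w\rho=W\,\EE[hr_+]\le W\,\EE[hr+\alpha\Delta_1].$$
On $\Sigma_0$ we have $f=t-u$, so \eqref{split} becomes
$$\Phi/W\le\EE\big[r\cdot(q(t-u-\gamma)+\kappa h)\big]+\kappa\,\EE[\alpha\Delta_1].$$
For $\rho=1$ every step so far is an equality, and $\Phi=0$. So $q(t-u-\gamma)+\kappa h$ has mean zero, and the first term on the right is $\Cov(r,q(t-u)+\kappa h)$.

As $0\le h\le1$, the function $h+t-u$ is non-decreasing in $t$ and non-increasing in $u$. The function $r$ is monotone in the opposite senses. Chebyshev's sum inequality, applied in each variable in turn (Harris's inequality), gives $\Cov(r,h+t-u)\le0$. Summation by parts for the binomial law gives
$$\Cov(r,t)=-\tfrac1p\,\EE[\alpha\Delta_1],\qquad\Cov(r,u)=\tfrac1p\,\EE[\beta\Delta_2].$$
Putting these together,
$$\Phi/W\le(q-\kappa)\Cov(r,t-u)+\kappa\,\EE[\alpha\Delta_1]\le-\frac{q-(p+1)\kappa}{p}\;\EE[\alpha\Delta_1+\beta\Delta_2].$$
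By Lemma~\ref{numbers} we have $q-(p+1)\kappa>0$. So $\Phi\le0$, and $\Phi=0$ forces equality in \eqref{up} and \eqref{down} whenever $m=n$.

Suppose finally that $\Cov(\rho,\ell_m)=0$ for all $m$, so that \eqref{up} and \eqref{down} are always equalities. Taking $s=2$, we see that $\rho$ agrees on two elements with $s=1$ whenever they have the same $T$ or the same $U$. Any two elements with $s=1$ are joined by a chain of such pairs. Each value of $\rho$ with $s\ge2$ is an average of values with smaller $s$. Hence $\rho$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
For $n=1$ we have $\lambda_1>0$ and $\Sigma$ is one point, so Lemma~\ref{slope} gives the result. Let $n\ge2$. From $\nu\lambda_1<\deg K_X\le n\lambda_1$ and $\nu<n$ we get $\deg K_X>0$. The numbers
$$y_m=\frac{\nu^{-1}\deg K_X-\lambda_m}{1-x}$$
are positive, and their sum is $\nu^{-1}\deg K_X$. So $\langle\lambda,\sigma\rangle=\sum_m y_m\ell_m$; in particular all $\lambda_j$ are positive. Lemma~\ref{slope} and Proposition~\ref{key} give $\mu(E)\le\mu(B^i_X)$ for every nonzero $E\subset B^i_X$. If equality holds, then $\rho$ is constant and $E$ has full rank. So $B^i_X$ is stable.

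For optimality let $X=X'\times C$, where $C$ is a curve of genus two and $X'=C^N$. Choose a product polarization for which $\lambda$ is proportional to $(1,\dots,1,x)$, and scale slopes so that $\lambda_1=1$. Then $\deg K_X=\nu$. By Lemma~\ref{dual} we may assume that $i=1$ or $(n+1)/2\le i<n$. The pull-back of $B^i_{X'}$ is a subsheaf of $B^i_X$ of smaller rank. By Lemmas~\ref{degen} and \ref{slope} the two slopes are $\frac N2(1+g(N,i))$ and $\frac\nu2(1+g(n,i))$. These are equal by the definition of $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{extreme}]
By Lemma~\ref{dual} it is enough to treat $i=1$. The spaces $\sB_a$ are then lines, indexed by $R=\{0,\dots,q\}^n\setminus\{0\}$. For $E\neq0$, the subspace $M$ of Lemma~\ref{degen} is given by a nonempty set $D\subset R$ which is closed under lowering coordinates within $R$.

Let $\lambda^0=(1,p,\dots,p^{n-1})$. Divide $R$ into the boxes
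$$R_j=\{a:a_1=\dots=a_{j-1}=0,\ a_j\ne0\}.$$
On $R_j$ the mean of $\langle\lambda^0,a\rangle$ is $\frac12p^j+\frac12(p^n-p^j)=\frac12p^n$. The mean of each coordinate over $D\cap R_j$ is at most its mean over $R_j$. Equality for all coordinates forces a nonempty $D\cap R_j$ to be all of $R_j$. So the mean of $\langle\lambda^0,a\rangle$ over $D$ is at most its mean over $R$. If they are equal, then $R_1=\{a_1\ne0\}$ is contained in $D$ or disjoint from it. The same applies to every permutation of $\lambda^0$.

Rado's theorem \cite{Rado} says that the convex hull of the permutations of a vector consists of the vectors which it majorizes. So the hypothesis places $\lambda$ in the relative interior of this hull for a positive multiple of $\lambda^0$. Thus $\lambda$ is a combination of all the permutations of $\lambda^0$ with positive coefficients. Lemma~\ref{degen} now gives $\mu(E)\le\mu(B^1_X)$. In the case of equality, each set $\{a_j\ne0\}$ is contained in $D$ or disjoint from it. These sets cover $R$ and have a common point, so $D=R$. Hence $B^1_X$ is stable.

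Conversely let $X$ be a product of curves. The $\lambda_j$ are the degrees of the pull-backs of their canonical bundles. Let $X'$ be the product of the factors giving $\lambda_1,\dots,\lambda_r$. The pull-back of $B^1_{X'}$ is a subsheaf of $B^1_X$ of slope $\frac q{2p}(\lambda_1+\dots+\lambda_r)/(1-p^{-r})$. For $r=n$ this is $\mu(B^1_X)$. So stability implies the stated inequalities.
\end{proof}

For Theorem~\ref{counter} we first make an exterior power of a semi-stable cotangent bundle unstable. For bundles on curves this phenomenon is known (see \cite{Zha}). To obtain a cotangent bundle we use one of the varieties of unseparated flags of \cite{HL}. Recall that pull-back by a finite separable map preserves semi-stability.

\begin{proposition}\label{wedge}
There is a polarized smooth projective variety $Z$ such that $\Omega^1_Z$ is semi-stable of positive slope and $\Omega^p_Z$ is not semi-stable.
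\end{proposition}

\begin{proof}
Fix an odd integer $m\ge p$ and put $d=m+2$. Let $G$ be the variety of flags $\cS\subset\mathcal H\subset k^{d+1}$ of dimensions $2$ and $d$. It is a Grassmann bundle over the space $\PP^d$ of hyperplanes $\mathcal H$. Put $\cQ=\mathcal H/\cS$. Let $Y_0\to G$ be the bundle of lines in $F^*\cS$, with tautological sequence $0\to\cN\to F^*\cS\to\cN'\to0$. We omit pull-backs from the notation. There is an exact sequence
$$0\to\cV\to\Omega^1_{Y_0/\PP^d}\to\cL\to0,\qquad\cV=\cS\otimes\cQ^*,\quad\cL=\cN\otimes\cN'^{-1}.$$
Let $\mathrm{Fl}\to G$ be the bundle of lines $L_1\subset\cS$, and put $L_2=\cS/L_1$. The relative Frobenius $\phi:\mathrm{Fl}\to Y_0$ is finite and bijective, with $\phi^*\cN=L_1^p$ and $\phi^*\cN'=L_2^p$.

\emph{Step 1: $\cV$ is semi-stable for every polarization of $Y_0$.}
Its maximal destabilizing subsheaf is invariant under $SL_{d+1}(k)$, which is transitive on closed points. So this subsheaf is a subbundle. The only proper nonzero invariant subbundle of $\phi^*\cV$ is $L_1\otimes\cQ^*$. On a fibre of $\mathrm{Fl}\to G$ this is $\cO(-1)^{\oplus m}$, which is not a Frobenius pull-back. So it does not come from $Y_0$.

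\emph{Step 2: comparing the slopes of $\cV$ and $\cL$.}
The bundles $L_1,L_2,\cQ,k^{d+1}/\mathcal H$ have ranks $(n_1,\dots,n_4)=(1,1,m,1)$. The combination of their first Chern classes with coefficients $x_1<\dots<x_4$ is ample on $\mathrm{Fl}$. By Weyl's dimension formula its top self-intersection is a constant times $\prod_{a<b}(x_b-x_a)^{n_an_b}$. Differentiating in $x_a$, we find that the slope of the $a$-th bundle is $\sum_{b\ne a}n_b/(x_a-x_b)$, up to a common positive factor. Let $H_c$ be the class on $Y_0$ whose pull-back has coefficients $(-4,-1,0,c)$. It is ample for $c>0$, and up to a common positive factor
$$\mu(\cL)=p\Big(\frac{3m}4-\frac23+\frac1{c+1}-\frac1{c+4}\Big),\qquad
\mu(\cV)=\frac1c-\frac{5m+10}8-\frac1{2(c+1)}-\frac1{2(c+4)}.$$
So $\mu(\cL)>0$ for all $c>0$. The difference $\mu(\cV)-\mu(\cL)$ is positive for small $c$ and negative for large $c$. Let $c^*$ be a real number at which it changes sign.

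\emph{Step 3: a rational polarization with $\mu(\cV)=\mu(\cL)>0$.}
Let $\pi:Y\to Y_0$ be the base change of the symmetrization map $(\PP^1)^d\to\PP^d$. It is finite and separable, and $Y$ is smooth, say of dimension $y$. Let $P_j$ be the class of a point on the $j$-th factor. For $\mathbf c=(c_1,\dots,c_d)$ with positive entries, $H_{\mathbf c}=\pi^*H_0+\sum c_jP_j$ is ample. It equals $\pi^*H_c$ when all $c_j$ equal $c$.

Since $P_j^2=0$, the difference $\mu(\cV)-\mu(\cL)$ for $H_{\mathbf c}$ is affine in each $c_j$, with rational coefficients. Choose rationals $c'<c^*<c''$ near $c^*$ at which it has opposite signs. It then vanishes at a rational point of an edge of the cube $[c',c'']^d$. So there are rational $\mathbf c$ arbitrarily near $\mathbf c^*=(c^*,\dots,c^*)$ with $\mu(\cV)=\mu(\cL)>0$.

We claim that $\cV$ is semi-stable for all $\mathbf c$ near $\mathbf c^*$. For $\cU\subset\cV$ of rank $r$ with $0<r<2m$, put $D=\frac r{2m}c_1(\cV)-c_1(\cU)$. By Step 1, $\pi_*D\cdot H^{y-1}\ge0$ for every ample class $H$ on $Y_0$. Take a curve in a fibre of $Y\to(\PP^1)^d$ which maps isomorphically onto a line of the Grassmannian. On it $\cV$ has degree $-(m+2)$, which is prime to $2m$. So $D$ has nonzero degree on it. All curves in $Y$ over its image in $Y_0$ are numerically equivalent, so $\pi_*D$ is not numerically trivial.

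The classes $\pi_*D$ lie in a fixed lattice. By the Hodge index theorem the map $H\mapsto H^{y-1}$ is open on the real ample cone. Hence $D\cdot\xi\ge\delta$, where $\xi=H_{\mathbf c^*}^{y-1}$ and $\delta>0$ is independent of $\cU$. Embedding $\cV$ in a sum of copies of a line bundle, we find a fixed class $D_0$ such that $D+D_0$ is effective for all $\cU$. Fix a norm on $N^1(Y)_{\mathbb R}$. On effective classes it is bounded by a multiple of the degree against $\xi$. Together these facts give $\|D\|\le C\,D\cdot\xi$ with $C$ independent of $\cU$. So $D\cdot\xi'>0$ for all $\xi'$ in a fixed neighbourhood of $\xi$, which proves the claim. Fix a rational $\mathbf c$ with both properties.

\emph{Step 4: the variety $Z$.}
Any positive rational $a/b$ equals $(2g(C)-2)/\deg\psi$ for some separable map $\psi:C\to\PP^1$ from a smooth curve. Indeed, take $C$ hyperelliptic of genus $a+1$, and compose its double cover with a separable self-map of $\PP^1$ of degree $b$. Choose $C_j\to\PP^1$ for which this ratio is $\mu(\cV)/\deg P_j$. Let $Z$ be the base change of $Y$ to $C_1\times\dots\times C_d$, polarized by a multiple of $H_{\mathbf c}$. Then $\Omega^1_Z$ has a filtration with quotients $K_{C_1},\dots,K_{C_d},\cV,\cL$. These are semi-stable of the same positive slope, so $\Omega^1_Z$ is semi-stable.

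The bundle $\Omega^p_Z$ has a filtration whose quotients all have the same slope, and one of them is $\bigwedge^p\cV$. The latter maps onto $\Sym^p\cS\otimes\bigwedge^p\cQ^*$, which again has that slope and is nonzero since $m\ge p$. If $\Omega^p_Z$ were semi-stable, this quotient would be too. But $\cN\subset F^*\cS\subset\Sym^p\cS$, and $\mu(\cL)>0$ means that $\mu(\cN)>p\,\mu(\cS)=\mu(\Sym^p\cS)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}]
Take $Z$ as in Proposition~\ref{wedge}, of dimension $z$. Let $C$ be a curve of genus two, $W=C^{2i}$ and $X=Z\times W$, with $i$ large. Choose a product polarization for which the pull-backs of $\Omega^1_Z$ and of each $K_C$ have the same slope. Scale all slopes so that this slope is $1$. The pull-back of $\Omega^1_Z$ is semi-stable, because it is semi-stable on the fibres $Z$ and trivial on the fibres $W$. So $\Omega^1_X$ is semi-stable of positive slope.

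Choose $\cU\subset\Omega^p_Z$ of slope $p+\eta$ with $\eta>0$; the number $\eta$ does not depend on $i$. Define a subcomplex $\cM^\bullet\subset F_*\Omega^\bullet_Z$ by
$$\cM^j=0\ \ (j<p),\qquad\cM^p=F_*\cU,\qquad\cM^j=F_*\Omega^j_Z\ \ (j>p).$$
Let $E\subset B^i_X$ be the sheaf of coboundaries of degree $i$ of $\cM^\bullet\boxtimes F_*\Omega^\bullet_W\subset F_*\Omega^\bullet_X$.

By the Cartier isomorphism, $F_*\Omega^\bullet_W$ has a locally split filtration by subcomplexes with two kinds of quotients. These are the sheaves $\Omega^l_W$ in degree $l$, and the complexes $\mathrm{id}:B^l_W\to B^l_W$ in degrees $l-1$ and $l$. So $E$ has a filtration with quotients
$$\cM^j\boxtimes B^{i-j}_W\qquad\text{and}\qquad d\cM^{j-1}\boxtimes\Omega^{i-j}_W\qquad(p\le j\le z).$$
Let $i\to\infty$ and put $R=\rk B^i_W$. The quotients of the second kind have rank $O(p^{-2i}R)$ and slope $O(i)$. For the first kind, $\rk B^{i-j}_W=R(1+o(1))$, and Lemma~\ref{slope} gives
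$$\mu(B_W^{i-j})=i-\frac{2j+1}{2p}+o(1),\qquad\mu(B^i_X)=i+\frac{qz-1}{2p}+o(1).$$
For a torsion-free sheaf $\mathcal A$ on $Z$ we have $\mu(F_*\mathcal A)=\frac{qz}{2p}+\frac1p\mu(\mathcal A)$ by \cite[Lemma 4.2]{Sun1}. Hence $\cM^j\boxtimes B_W^{i-j}$ has slope $\mu(B^i_X)+o(1)$ for $j>p$, and slope $\mu(B^i_X)+\eta/p+o(1)$ for $j=p$. Therefore
$$\deg E-\rk(E)\,\mu(B^i_X)=R\Big(\frac\eta p\,\rk F_*\cU+o(1)\Big),$$
which is positive for large $i$.
\end{proof}

\begin{remark}
The constant in Theorem~\ref{sharp} is optimal, but we do not claim this for the bounds on $p$ in Theorem~\ref{main}. In the examples of Theorem~\ref{counter} the dimension is large and $i$ is near $n/2$. We do not know whether $B^1_X$ can fail to be stable when $\Omega^1_X$ is semi-stable of positive slope and $p<n$.
\end{remark}

\end{document}
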